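\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{Weak Killing Spinors on Complete 3-Manifolds\\
of Constant Scalar Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\eop}{\mbox{}\hfill\rule{3mm}{3mm}\medskip}
\newcommand{\ii}{{\rm i}}
\newcommand{\st}[1]{\medskip\noindent{\bf #1:}}

\begin{document}
\maketitle

\begin{abstract}\noindent
We give a new proof of Friedrich's classification of the complete 3-manifolds of
constant scalar curvature $S\neq0$ with a weak Killing spinor. For constant Ricci
eigenvalues a sign argument reduces it to one cubic equation. We also prove that the
eigenvalues are constant, a step which the original argument does not justify.
\end{abstract}

{\small {\it Subj. Class.:} Differential Geometry.}

\section{Introduction}

An eigenspinor of the Dirac operator solves the Einstein-Dirac equation if its
energy-momentum tensor is $\pm4$ times the Einstein tensor. Kim and Friedrich [KimF]
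showed that on a 3-manifold whose scalar curvature $S$ has no zeros these spinors are,
up to a constant factor, the weak Killing spinors (WK-spinors). For constant $S\neq0$,
a WK-spinor with real WK-number $\lambda$ is a non-trivial solution of
$$\nabla_X\psi=\lambda\Big\{\frac2S\,Ric(X)-X\Big\}\cdot\psi .$$
As in [KimF], oriented orthonormal frames act on spinors with $e_1\cdot e_2=-e_3$. We
write $\sigma^i$ for the dual frame and $\omega_{ij}=\langle\nabla e_i,e_j\rangle$.
Let $N^3(K,L,M)$ be the simply-connected Lie group with a left-invariant oriented
orthonormal frame such that
$$\omega_{12}=K\sigma^3,\qquad\omega_{13}=L\sigma^2,\qquad\omega_{23}=M\sigma^1 .$$
Its Ricci eigenvalues are $-2KL$, $2KM$, $-2LM$. Our subject is the following result
of Friedrich [F].

\st{Main Theorem} {\it A complete, simply-connected Riemannian 3-manifold of constant
scalar curvature $S\neq0$ with a WK-spinor is a round sphere or is isometric to a
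space $N^3(K,L,M)$ with
$$-K^2L(L-M)^2M+L^3M^3+KL^2M^2(M-L)+K^3(L-M)(L+M)^2=0.\eqno(*)$$
Conversely, every non-flat space $N^3(K,L,M)$ satisfying $(*)$ has exactly one
WK-number, and two independent WK-spinors for it. This number is
$$\lambda=\pm\frac{S}{2\sqrt2}\sqrt{\frac{S}{S^2-2|Ric|^2}}\ ,$$
with the upper sign for $-K<M$ and the lower sign for $M<-K$. Each of these spaces is
$S^3$ with a left-invariant metric.}

\st{Remark} By (\ref{star}) below, the solutions of $(*)$ with $S=0$ are those with
two vanishing parameters. They are the flat ones. Neither the WK-equation nor
$\lambda$ is defined for them, so they have to be excluded in [F] as well.

\st{Remark} The proof in [F, Section 3] has a gap. It infers that the Ricci
eigenvalues $r_i$ are constant from
$\langle(\nabla_{e_i}Ric)e_j-(\nabla_{e_j}Ric)e_i,e_i\rangle=0$. In an eigenframe
these equations say only
$$e_j(r_i)=(r_i-r_j)\,\omega_{ij}(e_i),$$
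and the off-diagonal equations used there next are the same six relations. They hold
for every warped product $dr^2+f(r)^2g_{S^2}$ of constant scalar curvature, where the
$r_i$ are in general not constant. For a wider class of spinors, Artacho and Kim [AK]
derive local homogeneity from the assumption that the $r_i$ are constant, and ask
whether inhomogeneous examples exist.\medskip

Sections 2 and 3 replace all of the proof in [F] except this step. They need no
factorization of polynomials, no separate study of the Sasakian case and none of the
integrability theorems of [KimF]. Sections 4 and 5 supply the missing step. For $S>0$
a maximum principle suffices. For $S<0$ a series computation is needed, and it makes
the whole text longer than the one in [F]. We know of no other complete proof.

The flat connection in Section 2 is the one used by Flamencourt and Moroianu [FM].
The identity of Simons type [Si] and the study of the extrema of a cubic invariant
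come from the theory of minimal hypersurfaces in $S^4$ (Peng and Terng [PT], Chang
[C]). Closest to Sections 4 and 5 is the work of Qian and Tao [QT] on that problem,
which has analogous frame equations and also uses a compact set of jets. We conclude
differently, by restricting the equations to an axis of symmetry.

\section{The integrability condition}

In formulas containing $i,j,k$, these indices are a cyclic permutation of $1,2,3$. A
homothety, with a change of orientation if necessary, multiplies $\lambda,K,L,M$ by
any given non-zero real number. Since $\lambda=0$ would force $Ric=0$, we may
normalize $\lambda=\frac12$. Put
$$m=S/2,\qquad B={\rm Id}-Ric/m,\qquad \delta=\det B,\qquad\epsilon=\delta+m .$$
Let $b_i$ be the eigenvalues of $B$, and set $d_i=b_j-b_k$, $\Pi=d_1d_2d_3$. Then
$\sum b_i=1$, and the principal sectional curvatures are $mb_i$. In an eigenframe we
write $\omega_k=\omega_{ij}$, $x_k=\omega_k(e_k)$, $n_k=x_i+x_j$. Thus
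\begin{equation}\label{str}
d\omega_k+\omega_i\wedge\omega_j=-mb_k\,\sigma^i\wedge\sigma^j .
\end{equation}
A polynomial $A$ in $B$, with eigenvalues $a_i$, defines a metric connection
$\nabla^A_XY=\nabla_XY-AX\times Y$. Its curvature on $(e_i,e_j)$ is the cross product
with
\begin{equation}\label{curv}
(a_ia_j-mb_k)e_k-(\nabla_{e_i}A)e_j+(\nabla_{e_j}A)e_i .
\end{equation}
We use $C=\frac13(B+m)$ and $H=\frac12(B^2+m)$, with eigenvalues $c_i$ and $h_i$, and
the 3-tensors $T=\nabla^CB$ and $W=\nabla^HB$. The last index is the derivative.

\st{Proposition 1} {\it A simply-connected $N^3$ of constant scalar curvature
$2m\neq0$ has a WK-spinor with $\lambda=\frac12$ if and only if $\sum b_jb_k=m$ and
$W$ is totally symmetric. In that case there are two independent ones, and $T$ is
totally symmetric too. The components of $T$ and $W$ agree, except that
$W_{123}=T_{123}+\Pi/6$.}\medskip

{\it Proof.} The equation reads $\nabla_X\psi+\frac12BX\cdot\psi=0$, so $\psi$ is
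parallel for the lift of $\nabla^B$. As $SU(2)$ acts freely on non-zero spinors, a
solution exists exactly if $\nabla^B$ is flat, and then there are two. By
(\ref{curv}) flatness means
\begin{equation}\label{flat}
(\nabla_{e_i}B)e_j-(\nabla_{e_j}B)e_i=(b_ib_j-mb_k)e_k .
\end{equation}
The $e_k$-components on the left add up to zero, whence $\sum b_jb_k=m$. This
relation implies $c_id_i-c_jd_j=b_ib_j-mb_k$ and $(c_i-h_i)d_i=\Pi/6$. Passing from
$\nabla$ to $\nabla^A$ subtracts $a_id_i$ from the $jk$-entry of $\nabla_{e_i}B$ and
changes nothing else. So (\ref{flat}) is the symmetry of $T$, and also that of $W$.
\eop

The relation $\sum b_jb_k=m$ further gives $\prod(1-b_i)=m-\delta$ and
\begin{equation}\label{h}
\begin{gathered}
2h_i=(1-b_j)(1-b_k),\qquad 2(h_j+h_k)=1-b_i^2,\\
h_i(h_j+h_k)-h_jh_k-mb_i=-\tfrac12\epsilon b_i .
\end{gathered}
\end{equation}
Moreover $|B|^2=1-2m$ and $s:=\frac12\sum d_i^2=1-3m$ are constant. The case $s=0$ is
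the round sphere, so we assume $s>0$ from now on. In Sections 4 and 5 we prove

\st{Theorem 1} {\it If a complete, simply-connected $N^3$ satisfies the conditions
of Proposition 1, then $\delta$ is constant. Hence so are $b_1,b_2,b_3$.}

\section{Proof of the Main Theorem}

Both lemmas of this section are local and independent of Theorem 1. Put
$$E_i=x_in_i-x_jx_k-mb_i,\qquad v=W_{123}=d_i(x_i-h_i).$$

\st{Lemma 1} {\it If $E_1=E_2=E_3=0$ at a point, then $v=0$, $2x_1x_2x_3=m^2$ and
$\epsilon=0$ there.}\medskip

{\it Proof.} From $E_j+E_k=0$ we get $2x_jx_k=m(1-b_i)$. Hence
$d_i=2x_i(x_j-x_k)/m$, and $h_i=\mu x_i$ with $\mu=2x_1x_2x_3/m^2$. Therefore
$$v=\frac2m(1-\mu)\,x_i^2\,(x_j-x_k)\qquad(i=1,2,3).$$
The three differences $x_j-x_k$ cannot be all positive or all negative, so $v=0$.
Since some $d_i\neq0$, we get $\mu=1$, and then $m-\delta=\prod(1-b_i)=2m$. \eop

\st{Lemma 2} {\it On an open set where the $b_i$ are constant, $W=0$, $\epsilon=0$
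and $\nabla^H$ is flat.}\medskip

{\it Proof.} In a local eigenframe all components of $W$ with a repeated index
vanish. If some $d_i=0$, then also $v=0$. Otherwise $\omega_i=x_i\sigma^i$, and
(\ref{str}) evaluated on $(e_i,e_j)$ says $E_k=0$; so $v=0$ by Lemma 1. Thus $B$ and
$H$ are $\nabla^H$-parallel, and by (\ref{h}) the vector (\ref{curv}) for $A=H$ is
$-\frac12\epsilon b_ke_k$. The curvature commutes with $B$, so $\epsilon b_kd_k=0$
for all $k$. At least two $d_k$ are non-zero. If $\epsilon\neq0$, two $b_k$ would
vanish, contrary to $m\neq0$. \eop

On $N^3(K,L,M)$ we have $(x_1,x_2,x_3)=(M,-L,K)$, $m=\sum x_jx_k$ and $E_i=0$.
Multiplying out shows that $(*)$ is
\begin{equation}\label{star}
4x_1x_2x_3\,\{m(x_1+x_2+x_3)-x_1x_2x_3\}=m^3 .
\end{equation}

Let $N^3$ be complete and simply-connected with a WK-spinor. By Theorem 1 and Lemma 2
it has a global $\nabla^H$-parallel eigenframe. In this frame $\omega_i=h_i\sigma^i$,
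so $N^3=N^3(h_3,-h_2,h_1)$. By (\ref{h}) and $\epsilon=0$ we have $2h_1h_2h_3=m^2$
and $2\sum h_i=1+m$, which gives (\ref{star}).

Conversely, let (\ref{star}) hold with $m\neq0$, and rescale so that
$2x_1x_2x_3=m^2$. Then $(1-b_j)(1-b_k)=2x_i$, and (\ref{star}) becomes
$2\sum x_i=1+m$, that is, $\sum b_jb_k=m$. Hence $x_i=h_i$ and $W=0$, and
Proposition 1 gives two WK-spinors with $\lambda=\frac12$. By Lemma 1 no other
rescaling has the WK-number $\frac12$. (The lemma applies, because
$x_1=x_2=x_3\neq0$ violates (\ref{star}).) So the WK-number is unique, and equals
$-S^2/(16KLM)$.

Finally, $\epsilon=0$ says that the $b_i$ are the roots of the cubic
$$b^2(1-b)=m(1+b).$$
Thus all three structure constants $n_i=\frac12(1-b_i^2)$ in $[e_j,e_k]=n_ie_i$ have
the sign of $m$, and the group is $SU(2)=S^3$. Without the normalization, $K+M=n_2$
has the sign of $\lambda S$, and $|B|^2=1-2m$ reads
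$8\lambda^2(S^2-2|Ric|^2)=S^3$. This is the formula for $\lambda$. \eop

\section{The Ricci eigenvalues for positive scalar curvature}

At first the sign of $m$ is arbitrary. The possible values of $\delta$ form an
interval $[\delta_-,\delta_+]$, and $\Pi^2=27(\delta_+-\delta)(\delta-\delta_-)$.
Where $\Pi\neq0$, the constancy of ${\rm tr}\,B$ and $|B|^2$ gives a 1-form
$\theta=\sum\theta_i\sigma^i$ with
$$db_i=d_i\theta,\qquad d\delta=-\Pi\theta,\qquad d(d_i)=f_i\theta,\qquad
f_i:=d_j-d_k=1-3b_i .$$
In particular $\theta$ is closed. Put $t=T_{123}$. The symmetry of $T$ yields
$$\omega_k=\frac{d_i\theta_j\sigma^i+d_j\theta_i\sigma^j}{d_k}+x_k\sigma^k,\qquad
x_k=c_k+\frac t{d_k}=h_k+\frac v{d_k},$$
\begin{equation}\label{br}
[e_i,e_j]=n_ke_k-(d_i\theta_je_i+d_j\theta_ie_j)/d_k .
\end{equation}
Since $d(d_j/d_k)=2s\theta/d_k^2$, equation (\ref{str}) on $(e_i,e_j)$ becomes
\begin{equation}\label{D}
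d_k\{d_je_i(\theta_i)-d_ie_j(\theta_j)\}+(2s+d_j^2)\theta_i^2
+(2s+d_i^2)\theta_j^2-d_k^2\theta_k^2=d_k^2E_k ,
\end{equation}
and by (\ref{h})
$$d_k^2E_k=-\tfrac12\epsilon b_kd_k^2+v(1-2m+b_k-2b_k^2)d_k-2v^2d_k^3/\Pi .$$
We shall add these equations with the weights $1$, $b_k$, $b_k^2$, using
$$\begin{array}{c|ccccc}
r&0&1&2&3&4\\ \hline
\sum b_k^rd_k&0&0&-\Pi&-\Pi&(m-1)\Pi\\
\sum b_k^rd_k^2&2s&m-9\delta&2m^2-6\delta&m^2+(3m-4)\delta\\
\sum b_k^rd_k^3&3\Pi&\Pi&m\Pi
\end{array}$$
Put $\gamma_i=6s-2d_i^2$ and $\varphi=\frac72m-\frac13$. The weight 1 gives
$$\textstyle\sum\gamma_i\theta_i^2=2\Pi v-6v^2-\frac12\epsilon(m-9\delta).$$
As $|T|^2=6t^2+\sum\gamma_i\theta_i^2$, this says
\begin{equation}\label{Si}
|T|^2=\Phi:=\tfrac16\Pi^2-\tfrac12\epsilon(m-9\delta)
=2\varphi\delta-\tfrac13m^2(1+2m).
\end{equation}
By Lemma 2 and continuity, (\ref{Si}) holds also where $\Pi=0$. The Hessian of
$\delta$ has diagonal entries $\delta_{ii}=-\Pi e_i(\theta_i)+O(|\theta|^2)$. So, up
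to $O(|\theta|^2)$, equation (\ref{D}) gives $\sum\delta_{ii}=\sum b_kd_k^2E_k$ and
$\sum(1-b_i)\delta_{ii}=\sum b_k^2d_k^2E_k$. After eliminating $\Pi v$ we obtain
\begin{align}
\textstyle\sum\delta_{ii}&=v^2+\tfrac14\epsilon(3\delta+m-4m^2)+O(|d\delta|^2),
\label{L1}\\
\textstyle\sum(1+b_i)\delta_{ii}&=2(1+m)v^2+\tfrac12s(m-\delta)\epsilon
+O(|d\delta|^2).\label{L2}
\end{align}
At $\delta=\delta_+$ the double eigenvalue is $\frac13(1-\sqrt s)$, so
$m-9\delta=\frac23s(1-\sqrt s)$ has the sign of $m$. By (\ref{Si}),
\begin{equation}\label{top}
m\epsilon\le0\quad\mbox{at every point with }\delta=\delta_+ .
\end{equation}

{\it Proof of Theorem 1 for $m>0$.} Here $|B|^2=1-2m<1$, so $N^3$ is compact by
Myers' theorem. Suppose that $\delta$ is not constant. As $\delta_+>0$, (\ref{top})
shows that $\Pi\neq0$ at the maxima of $\delta$. Since $1+b_i>0$ and
$m-\delta=\prod(1-b_i)>0$, equation (\ref{L2}) gives $\epsilon\le0$ there, hence
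everywhere. Then $3\delta+m-4m^2<0$, and (\ref{L1}) gives
$\sum\delta_{ii}\ge-{\rm const}\,|d\delta|^2$ near each maximum. By Hopf's maximum
principle $\delta$ is constant. \eop

\section{The Ricci eigenvalues for negative scalar curvature}

Let $m<0$, and suppose that $\delta$ is not constant. We find an arc on which the
equations reduce to two ordinary differential equations for $t$, and show that these
are incompatible.

\subsection{Extremal points}

All derivatives of $B$ are bounded. Indeed, by (\ref{flat}) and ${\rm div}\,B=0$, the
Laplacian of $\nabla^rB$ is affine in $\nabla^{r+1}B$, with coefficients polynomial
in the lower derivatives. Applying the Laplacian repeatedly to $|B|^2=1-2m$, we see
by induction that $|\nabla^rB|^2$ equals an expression affine in $\nabla^rB$, again
with such coefficients. This bounds $\nabla^rB$.

Hence the closure ${\cal Z}$ of the set of jets $(\nabla^rB)_{r\ge0}$, taken in all
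oriented orthonormal frames of $N^3$, is compact. By completeness and these bounds,
the pull-backs of the metric under the exponential maps are $C^\infty$-bounded on a
ball of fixed radius [H, Section 4]. By the Arzel\`a-Ascoli theorem, each element of
${\cal Z}$ is the jet of a local solution of (\ref{flat}) all of whose jets lie in
${\cal Z}$. We work on these local solutions, so that extrema are attained.

We have $3\delta\le m^2$ by the table, so $3\delta+m-4m^2<0$. By (\ref{L1}) or
(\ref{top}), $\epsilon\ge0$ at the maximum of $\delta$. As $\delta_-<0$, it follows
that $-m\in[\delta_-,\delta_+]$. So the discriminant $4m(1-11m-m^2)$ of
$b^3-b^2+mb+m$ is non-negative, and
\begin{equation}\label{m}
m<-11 .
\end{equation}
Choose an extreme value $\delta_*\neq-m$ of $\delta$. Then $T\neq0$ wherever
$\delta=\delta_*$. For the minimum this holds because $\Phi$ is strictly decreasing
in $\delta$. For the maximum it follows from (\ref{Si}) and $\epsilon>0>m-9\delta$.

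\subsection{An axis of symmetry}

\st{Lemma 3} {\it There are a point with $\delta=\delta_*$ and a unit vector $u$ at
this point such that, for the half-turn $\varrho$ about $u$:
\begin{enumerate}
\item $\varrho$ preserves $B$ and $T$, and ${\rm Hess}\,\delta(u,u)\neq0$;
\item a symmetric trace-free 4-tensor $U$ with $\varrho U=-U$ vanishes if its
contractions with $B$ (in two indices) and with $T$ (in three) vanish.
\end{enumerate}}

{\it Proof.} Suppose that $\Pi\neq0$ at the value $\delta_*$. There $\theta=0$ and
$t\neq0$. By Lemma 1 some $E_k\neq0$, so by (\ref{D}) we may assume
$\delta_{33}\neq0$. Take $u=e_3$. In 2., contraction with $T$ gives
$U_{1123}=U_{1223}=0$. For $l=1,2$ we then have
$U_{lll3}+U_{l333}=0=b_lU_{lll3}+b_3U_{l333}$. So $U=0$.

Now suppose that $b_1=b_2=b_3+p$ at the value $\delta_*$, with $p\neq0$. Use frames
in which $e_3$ is an eigenvector field, and let the indices $+,-,0$ stand for
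$Z=e_1+\ii e_2$, $\bar Z$, $e_3$. Where $\delta=\delta_*$ we have
$T_{00l}=T_{+-l}=0$, so $T$ is given by $\alpha=T_{+++}$ and $\beta=T_{++0}$. The
function $q=B_{++}$ has $dq=T_{++\cdot}$ there, and nearby $\delta-\delta_*$ is
$|q|^2$ times a smooth function without zeros. Among the points with
$\delta=\delta_*$ choose one with maximal $|\beta|$.

A symmetric trace-free $U$ whose two contractions vanish is given by $U_{++++}$ and
$U_{+++0}$, subject to
\begin{equation}\label{U}
{\rm Re}(\bar\alpha U_{+++0})=0,\qquad\bar\alpha U_{++++}+6\bar\beta U_{+++0}=0 .
\end{equation}
If $\alpha=0$, take $u=e_3$. Then $dq(u)=\beta\neq0$. The condition $\varrho U=-U$
means $U_{++++}=0$, and (\ref{U}) gives $U=0$.

If $\alpha\neq0$, then $\{q=0\}$ is a curve with tangent
$Y=e_3-(\beta/\alpha)Z-(\bar\beta/\bar\alpha)\bar Z$. We compute $Y(\beta)$, denoting
$\nabla^C$ by a comma. Differentiating $|B|^2$ twice gives
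$pT_{00l,r}=\langle T_{\cdot\cdot l},T_{\cdot\cdot r}\rangle$. Hence $T_{00+,+}=0$
and $T_{00+,0}=\alpha\bar\beta/(4p)$. The torsion of $\nabla^C$ on $(e_3,Z)$ lies in
$\ii\mathbb RZ$. Its curvature is polynomial in $B$ by (\ref{flat}), and so is
invariant under rotations about $e_3$. The Ricci identity therefore gives
$$T_{++0,0}\in\ii\mathbb R\beta,\qquad T_{+++,0}-T_{++0,+}\in\ii\mathbb R\alpha,
\qquad T_{++0,-}=-\alpha\bar\beta/(4p).$$
Since $e_3|T|^2=0$ by (\ref{Si}), we get $T_{++0,+}\in\ii\mathbb R\alpha$. Also
$\langle\nabla^C_Ye_3,Z\rangle=-T(Z,e_3,Y)/p=\beta^2/(p\alpha)$. Together,
$$Y(\beta)\in\Big(\frac1{4p}+\frac1{2p}\Big)\frac{\alpha\bar\beta^2}{\bar\alpha}
+\ii\mathbb R\beta .$$
As $|\beta|$ is maximal, ${\rm Re}(\alpha^2\bar\beta^3)=0$. A rotation of $e_1,e_2$
thus makes $\alpha$ real and $\beta$ imaginary. Take $u=e_1$. Then $\varrho$
preserves $T$, and $dq(u)=\alpha/2\neq0$. If $\varrho U=-U$, then $U_{+++0}$ is real,
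and (\ref{U}) gives $U=0$. \eop

Follow the $\nabla^C$-geodesic with initial vector $u$, and transport $\varrho$
parallelly. The tensor $U=\nabla^CT$ is symmetric and trace-free in its first three
indices. Its skew part in the last two indices, and its contractions with $B$ and
with $T$, are $SO(3)$-equivariant polynomials in $(B,T)$. This follows from the Ricci
identity, from $|B|^2=1-2m$ and from (\ref{Si}), respectively. Take the
$\varrho$-odd parts of these linear equations for $U$. Property 2 gives, near the
initial point,
$$|U^{\rm odd}|\le{\rm const}\,(|B^{\rm odd}|+|T^{\rm odd}|).$$
By Gronwall's inequality $B^{\rm odd}$ and $T^{\rm odd}$ vanish along the geodesic.
So its tangent is an eigenvector of $B$, which we now call $e_3$. By property 1,
$\delta$ is not constant on it. We obtain an integral arc of $e_3$ on which
$$\Pi\neq0,\qquad\theta_1=\theta_2=0,\qquad\theta_3\neq0 .$$

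\subsection{The equations on the axis}

Put $c=\frac19(1+3m)$ and $\ell_i=cf_i-\frac19s-tf_i(d_i^2+s)/\Pi$. Evaluating
$d\theta=0$, and equation (\ref{str}) for $\omega_j$, on $(e_i,e_j)$ gives
\begin{equation}\label{O}
\begin{aligned}
e_i(\theta_j)-e_j(\theta_i)&=n_k\theta_k+\theta_i\theta_j,\\
e_i(t)&=d_ie_j(\theta_k)-(\ell_i+d_ix_j)\theta_i
+\Big(d_k+\frac{2s}{d_j}-\frac{2s}{d_k}\Big)\theta_j\theta_k .
\end{aligned}
\end{equation}
So $e_1$ and $e_2$ annihilate $t$ and $\theta_3$ on the arc. There we denote
$\theta_3^{-1}e_3$ by a dot and put $V=\theta_3^2$, $Y_l=e_l(\theta_l)$,
$Q=e_1(\theta_2)/\theta_3$. By (\ref{Si}), (\ref{O}) and (\ref{D}),
\begin{gather*}
\gamma_3V=\Phi-6t^2,\qquad Q=x_1+(\dot t+\ell_3)/d_3,\\
d_2d_3Y_1=\tfrac12d_1d_2\dot V+(2s+d_1^2)V-d_2^2E_2,\\
d_1d_3Y_2=\tfrac12d_1d_2\dot V-(2s+d_2^2)V+d_1^2E_1 .
\end{gather*}
Apply $e_1$ to (\ref{O}), and commute it with $e_3$ by (\ref{br}). On the arc,
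\begin{align*}
\theta_3\,e_1e_1(\theta_3)&=V\{\dot Y_1-n_2(2Q-n_3)+f_3Y_1/d_2\},\\
e_1e_1(t)&=d_1(V\dot Q+\tfrac12\dot VQ-n_2Y_2)+(d_1x_3-\ell_1)Y_1\\
&\qquad+(d_3-d_2+3s/d_2-2s/d_3)VQ .
\end{align*}
Applying $e_1$ twice to (\ref{Si}) now gives an equation for $t$ alone:
\begin{equation}\label{F}
6t\,e_1e_1(t)+\gamma_3\theta_3\,e_1e_1(\theta_3)+\gamma_1Y_1^2+\gamma_2VQ^2
+(\varphi\Pi-2d_3f_3V)Y_1=0 .
\end{equation}
The terms in $\ddot t$ cancel, and the equation is at most quadratic in $\dot t$.

Let $\iota=\sqrt{-3}$ and $\zeta=\frac12(\iota-1)$. Write
$d_i=\zeta^iz+\zeta^{-i}\bar z$, so that $|z|^2=s/3$ and $\dot z=\iota z$. Put
$$\xi=\iota z/9,\qquad\tau=t/z,\qquad\partial=\xi\,d/d\xi,\qquad
\rho=\bar z/z=-s/(81\xi^2).$$
The dot is $\iota\partial$, and
\begin{gather*}
d_i=z(\zeta^i+\zeta^{-i}\rho),\qquad f_i=9\xi(\zeta^i-\zeta^{-i}\rho),\qquad
s=-81\xi^2\rho,\\
c_i=c-\tfrac19f_i,\qquad mb_i=\tfrac19(1-s)-\tfrac13mf_i,\qquad
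\Phi=-54\varphi\xi^3+O(1).
\end{gather*}
From here on, orders of magnitude refer to $\xi\to\infty$. The left side of
(\ref{F}), divided by $2\zeta z^2$, has the form $F=F_0+\iota F_1$ with
$F_0,F_1\in\mathbb R(\xi)[\tau,\partial\tau]$. Let a star denote the substitution
$\iota\mapsto-\iota$ with $\xi,\tau$ fixed. Equation (\ref{F}) for the frame
$(e_2,e_1,-e_3)$ is $F^*=0$. Hence
$$F_0=F_1=0 .$$

Put $P=\zeta^2Y_1$. If we drop $\rho$ and the term $O(1)$ of $\Phi$, the formulas
above become
\begin{align*}
x_i&=c+\zeta^{-i}\tau-\zeta^i\xi,\qquad V=3\tau^2-\varphi\xi,\qquad
Q=x_1+\iota(\partial\tau+c),\\
P&=\tfrac12\tau(\tau+\xi)-\xi^2+c\tau-\tfrac16\varphi\xi+\tfrac12(c^2-\tfrac19)\\
&\qquad+\iota\{3\tau\partial\tau-\tfrac12\tau(3\tau+\xi)-\xi^2+c\tau
-\tfrac12(c^2-\tfrac19)\},
\end{align*}
\begin{equation}\label{model}
\begin{aligned}
F={}&3\tau\{\iota V(\partial-1)Q+\tfrac\iota2Q\,\partial V+\zeta(x_3-\iota c)P
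+\zeta^2n_2P^*\}\\
&-V\{(\iota\partial-1+\zeta^2)P-\zeta^2n_2(Q-Q^*)\}-P^2-VQ^2
-\tfrac\iota2\varphi\xi P .
\end{aligned}
\end{equation}
This has degree four in $(\xi,\tau,\partial\tau)$. The omitted terms linear in $\rho$
have degree at most two, and the other omitted terms have degree at most zero. With
$\nu=1-\xi/\tau$, $\kappa=\partial\tau/\tau-1$ and $R=3\kappa-\nu(\nu-3)$, expansion
of (\ref{model}) gives
\begin{equation}\label{lead}
\begin{aligned}
\tau^{-4}F_1={}&(\nu-1)(2\nu-3)R\\
&+\tau^{-1}\{2\nu(2-\nu)c+\tfrac56\nu(\nu-1)^2\varphi\}+\dots,\\
\tau^{-4}F_0={}&\{12\kappa-(2\nu-3)(\nu+3)\}R\\
&+\tau^{-1}\{2\nu(7\nu-6)c+\tfrac16\nu(\nu-1)(33-13\nu)\varphi\}+\dots
\end{aligned}
\end{equation}
We have displayed the parts of degree four, and the parts of degree three at
$\kappa=0$. Note that $\varphi+3c=\frac92m$.

\subsection{The behaviour at infinity}

First, no sequence of common zeros of $F_0,F_1$ has $\xi\to\infty$, $\nu\to3$ and
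$\kappa\to0$. Otherwise $F_1=0$ would give $R=O(1/\xi)$, and
$\tau^{-3}(F_0+3F_1)$ would tend to $72c+24\varphi=108m\neq0$.

For $\nu=3$ and large $\xi$, $F_0$ is quadratic in $\kappa$ with bounded roots, and a
common root with $F_1$ would tend to $0$. So the resultant of $F_0,F_1$ with respect
to $\partial\tau$ is a non-zero polynomial in $\tau$. On a subarc, $\tau$ is
therefore an algebraic function of $\xi$. We continue it analytically to a Puiseux
series at $\xi=\infty$, which still solves $F_0=F_1=0$.

If $\tau=o(\xi)$, then $F_1\sim-2\xi^4$. If $\xi=o(\tau)$, then $\nu\to1$ and
$\kappa\to\kappa_0>0$, so $\tau^{-4}F_0\to(12\kappa_0+4)(3\kappa_0+2)$. Both cases
are impossible. Hence $\tau/\xi$ has a finite non-zero limit, $\kappa\to0$, and by
$F_1=0$ the limit of $\nu$ is $3$, $\frac32$ or $0$. The first value has been
excluded.

Let $\nu\to\frac32$. Then $F_1=0$ gives $\nu-\frac32=O(1/\xi)$, that is,
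$\tau=-2\xi+\eta+o(1)$ with a constant $\eta$. By (\ref{lead}),
$$\tau^{-3}F_1\to-\tfrac98\eta+\tfrac32c+\tfrac5{16}\varphi,\qquad
\tau^{-3}F_0\to-\tfrac{135}8\eta+\tfrac{27}2c+\tfrac{27}{16}\varphi .$$
Thus $\tau^{-3}(F_0-15F_1)\to-\frac{27}2m\neq0$, a contradiction.

Let finally $\nu\to0$. We take $y=\frac12n_3=o(\xi)$ as the unknown, so that
$$\tau=(1-2\rho+O(\rho^2))\{(1-\rho)\xi+2c-2y\}.$$
Put $a=(3m+2)/24$ and $w=(9m-2)/36$. Then $m=3w+2a$, $c=\frac12w+\frac53a$ and
$\varphi=12w+4a$. For $\rho=0$ we have $Q=y+\iota(y-2\partial y)$ and
$$P=3(2a-y)\xi+2y^2-6cy+4am+\iota\{\xi y-6y^2+10cy-4am-6\tau\partial y\}.$$
In $F_1$ the terms containing $\partial y$ add up to $-18\xi^3\partial y\,(1+o(1))$.
The other terms form a polynomial in $y$ of size $O(\xi^2)(1+|y|^2)$. So $y$ is
bounded. A first fractional exponent $r$ in $y$ would leave an uncancelled term
$\xi^{3+r}$ in $F_1$. Hence $y=y_0+y_1\xi^{-1}+y_2\xi^{-2}+\dots$

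The terms in $\rho$ change $P$ by $O(\xi^{-1})$ and $Q$ by $O(\xi^{-2})$. As
$P=O(\xi)$ and $Q=O(1)$, they change $F$ by $O(\xi)$. So (\ref{model}) gives
$$F_0-3F_1=36m(a-y_0)\xi^2+O(\xi),$$
and $y_0=a$. Then $F_1=18(y_1-aw)\xi^2+O(\xi)$, and $y_1=aw$. With these values the
coefficient of $\xi$ in (\ref{model}) is
\begin{equation}\label{last}
(3+\iota)(36y_2+24a^2w)-108(3-\iota)aw^2 .
\end{equation}
At this order $\rho$ contributes. Its leading terms in $P$ and $Q$ are
$$-\rho\xi\{(3+\iota)a+36(1-2\iota)w\}\qquad\mbox{and}\qquad-2\iota a\rho .$$
In the coefficients of $P$ and $Q$ in (\ref{F}) it suffices to use
$$\tau=\xi(1-3\rho),\quad V=3\xi^2(1+\rho),\quad x_2=-x_1=\iota\xi(1-\rho),\quad
x_3=-3\rho\xi .$$
The multiples of $a$ cancel, and the contribution to $F$ is
$-216(3-2\iota)w\rho\xi^3=\frac83(3-2\iota)sw\xi$. Adding it to (\ref{last}), we find
that the coefficient of $\xi$ in $F_0-3F_1$ is
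$$24w(s-27aw)=-\tfrac3{16}(9m-2)(3m^2+12m-4).$$
By (\ref{m}) this is not zero. The contradiction proves Theorem 1 for $m<0$, and
completes the proof of the Main Theorem. \eop

\end{document}
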